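\documentclass[10pt, reqno]{article}
\usepackage{amsmath, amssymb, amsthm, a4}

\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

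\begin{document}
\title{A Short Proof of the High-Contrast Expansions\\ for Phononic Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari, Kang and Lee expanded the Bloch frequencies of a two-dimensional
elastic crystal to all orders in the inverse shear modulus of its matrix.
We give a short proof of their theorem. After a rescaling of the test
functions, the eigenvalue problem is a regular perturbation of an operator
whose inverse has a pole of rank one. It therefore reduces to one scalar
equation, and the classical theorem of Rouch\'e yields a convergent
expansion. The same lemma gives the original formula for the coefficients
as traces of boundary integral operators. The inclusion is only Lipschitz,
and the periodic and quasi-periodic cases are treated together. We use
neither Gohberg--Sigal theory, nor singular integral estimates, nor the
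analytic perturbation theory of eigenvalues. The leading-order term and
the criterion for gap opening are also recovered.
\end{abstract}

\tableofcontents

\section{Introduction}

A phononic crystal is a periodic elastic composite. Its most useful feature
is a band gap, an interval of frequencies at which no wave travels through
it. Economou and Sigalas \cite{ES} observed that gaps are favoured by a
light, stiff matrix containing heavy, soft inclusions. As for scalar media
\cite{HL}, this can be explained by letting the contrast tend to infinity.

We work with the model of Ammari, Kang and Lee \cite{AKL}. Let
$Y=\,]0,1[^2$, and let $D$ be a Lipschitz domain with $\overline D\subset Y$
such that $G=Y\setminus\overline D$ is connected. The inclusion $D$ has
density $1$ and Lam\'e constants $\tilde\lambda,\tilde\mu$, with
$\tilde\mu>0$ and $\tilde\lambda+\tilde\mu>0$. The matrix $G$ has density
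$\rho>0$ and Lam\'e constants $\lambda,\mu$. All parameters are fixed except
$\mu$, which tends to $+\infty$. Write
$\Lcal^{\lambda,\mu}=\mu\Delta+(\lambda+\mu)\nabla\dv$ and
$\tL=\Lcal^{\tilde\lambda,\tilde\mu}$, and let $\p_\nu$, $\p_{\tilde\nu}$ be
the corresponding tractions on $\p D$, with the normal pointing out of $D$.

By Floquet theory \cite{Kuchment}, the spectrum of the crystal is the union
over $\alpha\in[0,2\pi[^2$ of the eigenvalues $\omega^2$ of
\begin{equation}\label{bloch}
\begin{cases}
(\Lcal^{\lambda,\mu}+\rho\omega^2)u=0 & \text{in } G,\\
(\tL+\omega^2)u=0 & \text{in } D,\\
u|_+=u|_-,\quad \p_\nu u|_+=\p_{\tilde\nu}u|_- & \text{on } \p D,\\
e^{-i\alpha\cdot x}u \text{ is periodic}.
\end{cases}
\end{equation}
The \emph{limit problem} is $(\tL+\omega^2)u=0$ in $D$, with the boundary
condition
\begin{equation}\label{limit}
u=0\quad\text{if }\alpha\ne0,\qquad\qquad
u+\frac1{\rho|G|}\int_D u=0\quad\text{if }\alpha=0.
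\end{equation}
The main theorem of \cite{AKL} (Theorems 3.9 and 3.12 there) concerns a
simple eigenvalue $\omega_0^2>0$ of the limit problem. It expands the nearby
frequency of \eqref{bloch} to all orders in $1/\mu$, with coefficients given
by traces of contour integrals of layer potential operators. We prove it,
with the same formula, as Theorem~\ref{main}. We also recover the
leading-order term and the gap criterion of \cite{AKL}. The intermediate
regime $|\alpha|\sim\mu^{-1/2}$, which is discussed there separately, is not
part of that theorem, and we neither treat nor need it.

The original proof (see also \cite{AKLbook}) rests on the $L^2$ theory of
elastic layer potentials on Lipschitz boundaries \cite{DKV} and on the
operator versions of Rouch\'e's theorem and the residue theorem due to
Gohberg and Sigal \cite{GS}. It computes the ranks of root functions
separately for $\alpha\neq0$ and $\alpha=0$. Trace formulas of this type are
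still derived from \cite{GS}; see, for example, \cite{ACH}. Convergent series
of a different form were obtained by Lipton and Viator \cite{LV} for scalar
media, and by Lipton and Perera \cite{LP} for three-dimensional elasticity
with smooth inclusions and proportional elasticity tensors. Both papers
diagonalize a Neumann--Poincar\'e operator and then apply Kato's perturbation
theory \cite{Kato}. The shortest argument we know is that of Godin, Koralov
and Vainberg \cite{GKV}, for scalar equations and $C^{1,1}$ interfaces. They
prove that the inverse operator is analytic in the contrast, using
ellipticity of Dirichlet-to-Neumann maps, and then quote Kato's theorem. This
gives analyticity of the eigenvalues, but not the formula of \cite{AKL}.

Our proof has two ingredients. The first is that a pole of rank one can be
followed under perturbation by solving one scalar equation
(Lemma~\ref{rankone}). The second is that the operators to be perturbed can
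be inverted explicitly in terms of the resolvent of the limit problem, so
that their poles are read off from the spectral theorem. With Korn's
inequality, these give a convergent expansion in a few lines and without
any potentials (Theorem~\ref{var}). Layer potentials are needed only to put
the coefficients in the form of \cite{AKL}.

These devices have classical origins. Lemma~\ref{rankone} rests on the
Sherman--Morrison identity \cite{SM}, and its scalar function is a
Weinstein--Aronszajn determinant \cite[Ch.~IV, \S6]{Kato}. Scalar
characteristic equations are used for other high-contrast problems, for
instance in \cite{ALLSU}. Splitting off the kernel of the stiff form is
standard \cite{Lions,CKS}, and our rescaling is a volume counterpart of the
block elimination in \cite{GKV}. The monotonicity argument for the bands
follows the idea of Hempel and Lienau \cite{HL}. Our contribution is the
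short proof obtained by combining them.

Section~2 contains the rank-one lemma and the facts we need about forms and
potentials. Section~3 proves the expansions, computes their first term and
derives the gap criterion. Section~4 describes the effect of the density.

\section{Preliminaries}

We use Korn's inequality on Lipschitz domains, the Lax--Milgram lemma, and
the standard trace, extension and compact embedding theorems \cite{McLean}.
Subsection~\ref{sec:pot} is needed only for Theorem~\ref{main}, and the
further classical facts used there are stated there. Sesquilinear forms are
antilinear in their second argument, and $X^*$ is the antidual of $X$.

\subsection{Perturbation of a pole of rank one}

For a vector $x$ and a linear functional $\ell$, let $x\otimes\ell$ be the
operator $h\mapsto\ell(h)x$. Its trace, when it acts on a single space, is
$\ell(x)$.

\begin{lem}\label{rankone}
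Let $V$ be a disc centred at $\omega_0$. Let $A_0,A_1,\dots$ be holomorphic
functions on $\overline V$ with values in the bounded operators between two
Hilbert spaces. Suppose that on $\overline V\setminus\{\omega_0\}$
\begin{equation}\label{pole}
A_0(\omega)^{-1}=Q(\omega)+\frac{x\otimes\ell}{\omega-\omega_0},
\qquad x\otimes\ell\neq0,
\end{equation}
with $Q$ holomorphic on $\overline V$. Suppose also that
$\|Q\|,\|x\otimes\ell\|\le K$ and $\|A_l\|\le K^l$ for $l\ge1$. Then there is
$C=C(K,V)$ such that, for $\mu>C$, the operator $A=\sum_{l\ge0}\mu^{-l}A_l$
is invertible on $V$ except at one point $\omega_*$, where its kernel has
dimension one. Moreover,
\begin{equation}\label{trace}
\omega_*-\omega_0=\frac1{2\pi i}\sum_{p=1}^\infty\frac1p\sum_{n=p}^\infty
\frac1{\mu^n}\tr\int_{\p V}B_{n,p}\,d\omega,
\end{equation}
where
\[
B_{n,p}=(-1)^p\sum_{\substack{n_1+\dots+n_p=n\\ n_j\ge1}}
A_0^{-1}A_{n_1}\cdots A_0^{-1}A_{n_p}.
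\]
Each integral has finite rank and trace norm at most $C^n$. The term
$n=p=1$ equals $-\ell(A_1(\omega_0)x)/\mu$.
\end{lem}

\begin{proof}
Put $E=A-A_0$, so that $\|E\|=O(1/\mu)$. For $0\le s\le1$ set
\[
x_s=(I+sQE)^{-1}x,\qquad \ell_s=\ell(I+sEQ)^{-1},\qquad
d(\omega,s)=\omega-\omega_0+s\,\ell Ex_s .
\]
By Rouch\'e's theorem, $d(\cdot,s)$ has exactly one zero $\zeta(s)$ in
$\overline V$. It is simple, it lies in $V$, and $\zeta(0)=\omega_0$.

For $\omega\ne\omega_0$, \eqref{pole} turns the equation $(A_0+sE)y=h$ into
the pair
\[
y=Q(h-sEy)+\theta x,\qquad (\omega-\omega_0)\theta=\ell(h-sEy).
\]
The first equation gives $y=(I+sQE)^{-1}Qh+\theta x_s$, and the second then
reads $d\,\theta=\ell_s h$. Hence
\begin{equation}\label{SM}
(A_0+sE)^{-1}=(I+sQE)^{-1}Q+\frac{x_s\otimes\ell_s}{d}
\qquad\text{for }\omega\ne\zeta(s),
\end{equation}
the case $\omega=\omega_0$ following by continuity. Put $\omega_*=\zeta(1)$.
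Taking the residue of $AA^{-1}=I$ at $\omega_*$ gives
$A(\omega_*)x_1(\omega_*)=0$. Conversely, if $A(\omega_*)y=0$, then letting
$\omega\to\omega_*$ in $y=A(\omega)^{-1}A(\omega)y$ shows that $y$ is a
multiple of $x_1(\omega_*)$.

Next, insert \eqref{pole} in $B_{n,p}$. This produces at most $4^n$ products.
Those containing only $Q$ are holomorphic and integrate to zero. Each of the
others has the form $(\omega-\omega_0)^{-k}\,y(\omega)\otimes m(\omega)$ with
$y$ and $m$ holomorphic. So its integral has finite rank, and its trace norm
on $\p V$ is just its operator norm. This proves the bound $C^n$ and the
formula for $n=p=1$.

Finally, $\p_sd=\ell E(I+sQE)^{-2}x=\ell_sEx_s$. Therefore \eqref{SM} gives
\[
\frac1{2\pi i}\tr\int_{\p V}(A_0+sE)^{-1}E\,d\omega
=\frac{\p_sd}{\p_\omega d}(\zeta(s),s)=-\zeta'(s).
\]
On $\p V$, the Neumann series gives
\[
(A_0+sE)^{-1}E=-\sum_{p\ge1}s^{p-1}(-A_0^{-1}E)^p
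=-\sum_{p\ge1}s^{p-1}\sum_{n\ge p}\mu^{-n}B_{n,p}.
\]
The bound just proved allows us to take traces of the contour integrals term
by term. Integrating over $0\le s\le1$ gives \eqref{trace}.
\end{proof}

\subsection{Energy forms and the limit problem}

Fix $\alpha$. Let $H$ be the space of $u\in H^1_{\rm loc}(\RR^2)^2$ such that
$e^{-i\alpha\cdot x}u$ is periodic, with the norm of $H^1(Y)^2$. Put
$e(u)=\frac12(\nabla u+\nabla u^t)$, $(u,v)_U=\int_Uu\cdot\bar v$ and
$\la u,v\ra_Y=(u,v)_D+\rho(u,v)_G$, and define
\begin{align*}
\tE(u,v)&=\int_D\tilde\lambda\dv u\,\dv\bar v+2\tilde\mu\,e(u):e(\bar v),
\qquad c(u,v)=2\int_Ge(u):e(\bar v),\\
b_\omega(u,v)&=\tE(u,v)+\lambda\int_G\dv u\,\dv\bar v-\omega^2\la u,v\ra_Y .
\end{align*}
The weak form of \eqref{bloch} is
\begin{equation}\label{weak}
\mu\,c(u,v)+b_\omega(u,v)=0\qquad\text{for all }v\in H.
\end{equation}
We always take $\mu>2|\lambda|$. Since $\int_G|\dv u|^2\le c(u,u)$, problem
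\eqref{weak} is then self-adjoint and nonnegative.

Let $H_0=\{u\in H: e(u)=0\text{ in }G\}$, and let $W$ be its orthogonal
complement in $H$. An element of $H_0$ is a rigid motion in $G$.
Quasi-periodicity excludes rotations, and for $\alpha\neq0$ it also excludes
translations. Thus
\[
H_0=H^1_0(D)^2\quad\text{if }\alpha\ne0,\qquad\qquad
H_0=H^1_0(D)^2\oplus\CC^2\quad\text{if }\alpha=0.
\]
The form $c$ is coercive on $W$. Indeed, let $w\in W$. Korn's inequality in
$G$ and compactness give a constant vector $r$, zero if $\alpha\ne0$, with
$\|w-r\|_{H^1(G)}^2\le C\,c(w,w)$. Extend $w-r$ boundedly from $G$ into $D$.
The extension $w'$ differs from $w$ by an element of $H_0$, so
$\|w\|^2\le\|w'\|^2\le C'c(w,w)$.

On $H_0$ we have $b_\omega=\tE-\omega^2\la\cdot,\cdot\ra_Y$. For
$\omega\ne0$, the equation $b_\omega(u,\cdot)=0$ on $H_0$ is the limit
problem: when $\alpha=0$, testing with constants gives \eqref{limit}. By the
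spectral theorem it has a complete system of eigenfunctions $z_k$,
orthonormal for $\la\cdot,\cdot\ra_Y$, with eigenvalues $\Lambda_k\to\infty$.

From now on $\omega_0^2$, with $\omega_0>0$, is a simple eigenvalue of the
limit problem, and $u_0\in H_0$ is an eigenfunction with $\la u_0,u_0\ra_Y=1$.
We let $V$ be a disc centred at $\omega_0$ whose closure lies in
$\{\operatorname{Re}\omega>0\}$ and contains no other $\sqrt{\Lambda_k}$. For
$h\in H_0^*$ and $\omega\in\overline V\setminus\{\omega_0\}$, the solution
$u\in H_0$ of $b_\omega(u,\cdot)=h$ on $H_0$ is
\begin{equation}\label{R}
R(\omega)h=\sum_k\frac{h(z_k)}{\Lambda_k-\omega^2}\,z_k
=-\frac{h(u_0)}{2\omega_0(\omega-\omega_0)}\,u_0+R_1(\omega)h,
\end{equation}
where $R_1(\omega):H_0^*\to H_0$ is holomorphic on $\overline V$.

\subsection{Layer potentials}\label{sec:pot}

Write $H^{\pm1/2}=H^{\pm1/2}(\p D)^2$, with duality $\la\cdot,\cdot\ra$. For
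$\phi\in H^{-1/2}$, let $\phi\delta$ be the functional
$v\mapsto\la\phi,v|_{\p D}\ra$. Every bounded functional on $H$ or on
$H^1(D)^2$ that annihilates the fields with zero trace on $\p D$ has this
form. Tractions are defined by Green's formula. In particular, if
$(\tL+\omega^2)u=0$ in $D$, then
\begin{equation}\label{green}
\la\p_{\tilde\nu}u,v\ra=\tE(u,v)-\omega^2(u,v)_D,\qquad v\in H^1(D)^2.
\end{equation}

Let $\widetilde\Gamma^\omega$ be the outgoing fundamental solution of
$\tL+\omega^2$, and put $\tS^\omega\phi=\widetilde\Gamma^\omega*(\phi\delta)$.
We use two classical facts about it. First, convolution with
$\widetilde\Gamma^\omega$ maps compactly supported elements of $H^{-1}$
continuously into $H^1_{\rm loc}$, holomorphically in $\omega$ near the
positive axis (cf.\ \cite[Ch.~6]{McLean}). Second, for $\omega>0$, an
outgoing $H^1_{\rm loc}$ solution of $(\tL+\omega^2)u=0$ in the connected set
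$\RR^2\setminus\overline D$ with zero trace on $\p D$ vanishes
\cite{Kupradze,LWWZ}.

\begin{lem}\label{interior}
For $\omega$ near $\omega_0$, the map $\phi\mapsto\tS^\omega\phi|_D$ is a
bijection from $H^{-1/2}$ onto the solutions of $(\tL+\omega^2)u=0$ in
$H^1(D)^2$. Its inverse extends to a bounded operator on $H^1(D)^2$ that is
holomorphic in $\omega$.
\end{lem}

\begin{proof}
Regard $F\in(H^1(D)^2)^*$ as an element of $H^{-1}(\RR^2)^2$ supported in
$\overline D$, and put $\Ucal^\omega F=(\widetilde\Gamma^\omega*F)|_D$. Let
$w=(\tL-1)^{-1}F\in H^1(\RR^2)^2$. Then $-F(w)$ is comparable to
$\|w\|_{H^1}^2$, hence to $\|F\|^2$, so $F\mapsto w|_D$ is invertible by
Lax--Milgram. As $\tL(\widetilde\Gamma^\omega*F-w)\in L^2_{\rm loc}$,
interior $H^2$ regularity shows that $\Ucal^\omega$ is a compact perturbation
of this map. If $\Ucal^{\omega_0}F=0$, then $\widetilde\Gamma^{\omega_0}*F$
also vanishes outside $D$ by exterior uniqueness, so $F=0$. Thus
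$\Ucal^\omega$ is invertible at $\omega_0$, and hence nearby, with
holomorphic inverse. Finally, $\Ucal^\omega F$ solves the homogeneous
equation in $D$ exactly when $F$ annihilates $H^1_0(D)^2$, that is, when
$F=\phi\delta$.
\end{proof}

For the matrix, put $\kappa=\lambda/\mu\in[-\frac12,\frac12]$ and
\[
\hL=\Lcal^{\kappa,1},\qquad
\hat c(u,v)=c(u,v)+\kappa\int_G\dv u\,\dv\bar v .
\]
Then $\frac12c\le\hat c\le\frac32c$, and all bounds below are uniform in
$\kappa$. Let $\Pi$ be the mean over $Y$ if $\alpha=0$, and let $\Pi=0$
otherwise. The symbol of $-\hL$ is $|\xi|^2I+(1+\kappa)\xi\xi^t$, where
$\xi\in\alpha+2\pi\ZZ^2$. So $N=\hL^{-1}(I-\Pi)$ is a bounded Fourier
multiplier from $H^*$ to $H$. For $\omega\in\overline V$ and large $\mu$, the
quasi-periodic single layer potential is a geometric series:
\begin{gather*}
\Scal^{\alpha,\omega}\psi=(\mu\hL+\rho\omega^2)^{-1}(\psi\delta)
=\sum_{l\ge0}\mu^{-l}\Scal_l\psi,\\
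\Scal_0\psi=\frac{\Pi(\psi\delta)}{\rho\omega^2},\qquad
\Scal_l\psi=(-\rho\omega^2)^{l-1}N^l(\psi\delta)\quad(l\ge1).
\end{gather*}
The field $\Scal_0\psi$ is constant, and
$\hL\Scal_{l+1}\psi=-\rho\omega^2\Scal_l\psi$ in $G$ for all $l\ge0$. By
Green's formula, the exterior traction is therefore
$\p_\nu\Scal^{\alpha,\omega}\psi|_+=\sum_{l\ge0}\mu^{-l}\Mcal_l\psi$, where
\begin{equation}\label{M}
\la\Mcal_l\psi,v\ra=\rho\omega^2(\Scal_l\psi,v)_G-\hat c(\Scal_{l+1}\psi,v),
\qquad v\in H.
\end{equation}
There is a constant $K$ with $\|\Scal_l\|,\|\Mcal_l\|\le K^l$ for $l\ge1$.
The operator $\Mcal_0$ does not depend on $\omega$.

\begin{lem}\label{exterior}
The operator $\Mcal_0$ is invertible on $H^{-1/2}$, and its inverse is
bounded uniformly in $\kappa$.
\end{lem}

\begin{proof}
If $\Mcal_0\psi=g$, then $w=\Scal_1\psi$ and the constant $m=\Pi(\psi\delta)$
satisfy
\begin{equation}\label{neumann}
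\hat c(w,v)=(m,v)_G-\la g,v\ra\quad(v\in H),\qquad\qquad
\hL w=-m\quad\text{in }D.
\end{equation}
Here $m=0$ if $\alpha\ne0$. If $\alpha=0$, testing with constants gives
$m=|G|^{-1}\int_{\p D}g$.

Now let $g$ be arbitrary and define $m$ by these formulas. The right side of
the first equation in \eqref{neumann} then vanishes on $H_0$, so
Lax--Milgram on $W$ determines $w$ modulo $H_0$. The second equation, a
Dirichlet problem in $D$, then determines $w$, up to a constant if
$\alpha=0$. The only possible solution is thus given by
$\psi\delta=\hL w+m$. By \eqref{neumann}, $\hL w+m$ annihilates the fields
with zero trace on $\p D$, so it does have this form, with
$\|\psi\|\le C\|g\|$. Applying $\Pi$ gives $m=\Pi(\psi\delta)$. Hence
$\Scal_1\psi=w-\Pi w$, and $\Mcal_0\psi=g$ by \eqref{M}.
\end{proof}

\section{The Bloch frequencies at high contrast}

\subsection{A convergent expansion}

Let $P$ be the orthogonal projection of $H$ onto $H_0$. In \eqref{weak},
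replace the test function $v$ by $Pv+\mu^{-1}(I-P)v$. This substitution is a
bijection of $H$, and $c(u,Pv)=0$. So \eqref{weak} is equivalent to
$(\Tcal_0+\mu^{-1}\Tcal_1)u=0$, where the operators
\[
\Tcal_0(\omega)u=c(u,\cdot)+b_\omega(u,P\,\cdot),\qquad
\Tcal_1(\omega)u=b_\omega(u,(I-P)\,\cdot)
\]
map $H$ to $H^*$ and do not depend on $\mu$.

\begin{thm}\label{var}
Let $\alpha\in[0,2\pi[^2$, and let $\omega_0^2>0$ be a simple eigenvalue of
the limit problem. For all large $\mu$ there is exactly one
$\omega_\mu^\alpha\in V$ for which \eqref{bloch} has a nonzero solution. It
is positive, its square is a simple eigenvalue, and it is given by the
convergent power series
\begin{equation}\label{series}
\omega_\mu^\alpha-\omega_0=\frac1{2\pi i}\sum_{n=1}^\infty
\frac{(-1)^n}{n\,\mu^n}\tr\int_{\p V}(\Tcal_0^{-1}\Tcal_1)^n\,d\omega .
\end{equation}
\end{thm}

\begin{proof}
We solve $\Tcal_0u=h$, writing $u=w+u'$ with $w\in W$ and $u'\in H_0$.
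Testing with $W$ gives $c(w,\cdot)=h$ on $W$. By coercivity this determines
$w$ as a bounded function of $h$, independent of $\omega$. Testing with $H_0$
gives $b_\omega(u',\cdot)=h-b_\omega(w,\cdot)$ on $H_0$. Hence
\[
\Tcal_0^{-1}h=w+R(\omega)\bigl(h-b_\omega(w,\cdot)\bigr).
\]
By \eqref{R}, this has the form \eqref{pole} with
\begin{equation}\label{ell}
x=u_0,\qquad \ell(h)=\frac{b_{\omega_0}(w,u_0)-h(u_0)}{2\omega_0}.
\end{equation}
Taking $h$ to vanish on $W$ but not at $u_0$ shows that $\ell\neq0$. Now apply
Lemma~\ref{rankone} with $A_0=\Tcal_0$, $A_1=\Tcal_1$, and $A_l=0$ for
$l\ge2$. The frequency is positive because its square is nonnegative and its
real part is positive.
\end{proof}

\subsection{The expansion in terms of layer potentials}

Following \cite{AKL}, consider the operator from $H^{-1/2}\times H^{-1/2}$ to
$H^{1/2}\times H^{-1/2}$ given by
\[
\Acal^{\alpha,\omega}=
\begin{pmatrix}
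\tS^\omega & -\Scal^{\alpha,\omega}\\[2pt]
-\p_{\tilde\nu}\tS^\omega|_- & \p_\nu\Scal^{\alpha,\omega}|_+
\end{pmatrix}
=\sum_{l\ge0}\mu^{-l}\Acal_l,
\]
where
\[
\Acal_0=
\begin{pmatrix}
\tS^\omega & -\Scal_0\\[2pt]
-\p_{\tilde\nu}\tS^\omega|_- & \Mcal_0
\end{pmatrix},
\qquad
\Acal_l=
\begin{pmatrix}
0 & -\Scal_l\\
0 & \Mcal_l
\end{pmatrix}\quad(l\ge1).
\]
These are the operators $\Acal_l^{\alpha,\omega}$ of \cite{AKL}. In the
notation used there, for $\rho=1$,
\[
-\p_{\tilde\nu}\tS^\omega|_-=\tfrac12I-(\widetilde\Kcal^\omega)^*,\qquad
\Mcal_0=\tfrac12I+(\Kcal^{\alpha,0})^*,\qquad
\Mcal_l=\mu^{-1}(\Kcal^{\alpha,\omega}_{l+1})^*\quad(l\ge1),
\]
and $\Scal_0$ is $0$ or $\omega^{-2}\int_{\p D}$ according as $\alpha\ne0$ or
$\alpha=0$. As in \cite{AKL}, the $\Acal_l$ still depend on $\mu$ through
$\kappa$. Shrink $V$, independently of $\mu$, so that Lemma~\ref{interior}
holds on $\overline V$.

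\begin{thm}[Ammari--Kang--Lee]\label{main}
Let $\alpha\in[0,2\pi[^2$, and let $\omega_0^2>0$ be a simple eigenvalue of
the limit problem. For all large $\mu$, the frequency $\omega_\mu^\alpha$ is
the only characteristic value of $\Acal^{\alpha,\omega}$ in $V$, that is, the
only point at which this operator has a nonzero kernel. Moreover,
\begin{equation}\label{AKLformula}
\omega_\mu^\alpha-\omega_0=\frac1{2\pi i}\sum_{p=1}^\infty\frac1p
\sum_{n=p}^\infty\frac1{\mu^n}\tr\int_{\p V}\Bcal_{n,p}\,d\omega,
\end{equation}
where
\[
\Bcal_{n,p}=(-1)^p\sum_{\substack{n_1+\dots+n_p=n\\ n_j\ge1}}
\Acal_0^{-1}\Acal_{n_1}\cdots\Acal_0^{-1}\Acal_{n_p}.
\]
The traces are bounded by $C^n$ with $C$ independent of $\mu$. In particular
the series converges absolutely, and its terms with $n>m$ sum to
$O(\mu^{-m-1})$.
\end{thm}

\begin{proof}
We solve $\Acal_0(\phi,\psi)=(f,g)$. By Lemma~\ref{interior} we may replace
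the unknown $\phi$ by $u=\tS^\omega\phi|_D$. The system becomes
\begin{equation}\label{system}
(\tL+\omega^2)u=0\ \text{ in }D,\qquad
u=f+\Scal_0\psi,\quad \p_{\tilde\nu}u=\Mcal_0\psi-g\ \text{ on }\p D.
\end{equation}
Extend $f$ into $D$ by a fixed bounded extension operator, keeping the name
$f$. For $v\in H_0$, formula \eqref{M} reduces to
\begin{equation}\label{flux}
\la\Mcal_0\psi,v\ra=\rho\omega^2(\Scal_0\psi,v)_G .
\end{equation}
If $(u,\psi)$ solves \eqref{system}, then the field $w$ equal to $u-f$ in $D$
and to $\Scal_0\psi$ in $G$ belongs to $H_0$. By \eqref{green} and
\eqref{flux} it satisfies
\begin{equation}\label{reduced}
b_\omega(w,v)=\omega^2(f,v)_D-\tE(f,v)-\la g,v\ra,\qquad v\in H_0 .
\end{equation}
Conversely, let $w\in H_0$ solve \eqref{reduced}, and put $u=f+w$ in $D$.
Testing with $H^1_0(D)^2$ gives the first equation of \eqref{system}. By
Lemma~\ref{exterior}, the third holds exactly when
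$\psi=\Mcal_0^{-1}(g+\p_{\tilde\nu}u)$. With this $\psi$, equation
\eqref{reduced} says that $\la\Mcal_0\psi,v\ra=\rho\omega^2(w,v)_G$ for
$v\in H_0$. Comparison with \eqref{flux} gives $w=\Scal_0\psi$ in $G$, which
is the second equation.

So for $\omega\ne\omega_0$ the system has a unique solution, obtained by
applying $R(\omega)$ to the right side of \eqref{reduced} and then recovering
$\phi$ and $\psi$ from $u$. The maps $u\mapsto\phi$ and
$u\mapsto\p_{\tilde\nu}u$ extend holomorphically to all of $H^1(D)^2$, by
Lemma~\ref{interior} and by \eqref{green} with the fixed extension operator.
Therefore
\[
\Acal_0^{-1}=Z_1(\omega)+Z_2(\omega)R(\omega)Z_3(\omega),
\]
where the $Z_j$ are holomorphic on $\overline V$ and bounded uniformly in
$\kappa$. By \eqref{R}, $\Acal_0^{-1}$ has at most a simple pole at
$\omega_0$, with residue of rank at most one. The residue is not zero,
because $f=g=0$ and $w=u_0$ give a nonzero element of the kernel of
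$\Acal_0$ at $\omega_0$.

Lemma~\ref{rankone} now applies, with $K$ independent of $\mu$. It shows that
$\Acal^{\alpha,\omega}$ has exactly one characteristic value $\omega_*$ in
$V$, and that $\omega_*-\omega_0$ equals the right side of
\eqref{AKLformula}. Let $(\phi,\psi)\ne0$ lie in the kernel. The field equal
to $\tS^{\omega_*}\phi$ in $D$ and to $\Scal^{\alpha,\omega_*}\psi$ in $G$
solves \eqref{bloch}. If it were zero, then $\phi=0$ by Lemma~\ref{interior},
and $\psi=0$ because $\p_\nu\Scal^{\alpha,\omega_*}|_+=\Mcal_0+O(1/\mu)$ is
invertible. Hence $\omega_*=\omega_\mu^\alpha$ by Theorem~\ref{var}.
\end{proof}

In \cite{AKL} the densities are taken in $L^2(\p D)^2$, so the operators
there are restrictions of ours. This does not change the traces. An operator
of finite rank that preserves a dense subspace has its range in that
subspace, and so has the same trace there.

\subsection{The leading-order term}

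The functional $b_{\omega_0}(u_0,\cdot)$ vanishes on $H_0$. So there is a
unique $v_0\in W$ with $c(v_0,\cdot)=-b_{\omega_0}(u_0,\cdot)$ on $H$. In
classical terms, $v_0$ is a quasi-periodic solution of
$\Lcal^{0,1}v_0=-\rho\omega_0^2u_0$ in $G$ whose traction on $\p D$, for the
Lam\'e constants $(0,1)$, is $\p_{\tilde\nu}u_0$.

\begin{cor}\label{leading}
For every $\alpha$, including $\alpha=0$,
\[
\omega_\mu^\alpha-\omega_0
=-\frac{1}{4\omega_0\mu}\int_G|\nabla v_0+\nabla v_0^t|^2+O(\mu^{-2}).
\]
\end{cor}

\begin{proof}
In \eqref{ell}, take $h=\Tcal_1(\omega_0)u_0$. Then $h(u_0)=0$ and $w=-v_0$,
so $2\omega_0\ell(h)=-\overline{b_{\omega_0}(u_0,v_0)}=c(v_0,v_0)$. By
Lemma~\ref{rankone}, the first term of \eqref{series} is $-\ell(h)/\mu$.
\end{proof}

Replacing $c$ by $\hat c$ changes $v_0$ and its energy by $O(1/\mu)$. For
$\alpha\ne0$ this gives the formula of \cite[Corollary~3.14]{AKL}.

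\subsection{The criterion for gap opening}

Let $\omega_1\le\omega_2\le\cdots$ be the frequencies of the limit problem
for $\alpha\ne0$, counted with multiplicity. For $\alpha=0$ the eigenvalue
$0$ on $H_0$ is double, with the constants as eigenfunctions. Let
$\tom_1\le\tom_2\le\cdots$ be the positive frequencies in that case, and put
$\tom_j=0$ for $j\le0$. Since $H^1_0(D)^2$ has codimension two in
$H^1_0(D)^2\oplus\CC^2$, the min-max principle gives
$\tom_{j-2}\le\omega_j\le\tom_j$.

Let $\sigma_j(\alpha,\mu)$ be the $j$th frequency of \eqref{bloch}. It is
continuous in $\alpha$ on the torus $\RR^2/2\pi\ZZ^2$ \cite{Kuchment}, and
its range is the $j$th band.

\begin{thm}\label{gap}
As $\mu\to\infty$, the $j$th band converges to $[\tom_{j-2},\omega_j]$.
Hence the bands $j+1$ and $j+2$ remain separated in the limit if and only if
\[
\omega_{j+1}<\tom_j,
\]
and the limiting gap is then $]\omega_{j+1},\tom_j[$.
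\end{thm}

\begin{proof}
Put $\sigma_j(\alpha,\infty)=\omega_j$ for $\alpha\ne0$, and
$\sigma_j(0,\infty)=\tom_{j-2}$. By the min-max principle,
$\sigma_j(\alpha,\mu)$ is nondecreasing in $\mu$. Since $H_0\subset H$, it is
at most $\sigma_j(\alpha,\infty)$. Call its limit $\sigma$. The first $j$
orthonormal eigenfunctions of \eqref{weak} are bounded in $H$ by Korn's
inequality, and satisfy $c(u,u)=O(1/\mu)$. Along a subsequence they converge,
weakly in $H$ and strongly in $L^2$, to $j$ orthonormal elements of $H_0$. On
the span of these elements, $\tE(u,u)\le\sigma^2\la u,u\ra_Y$ by lower
semicontinuity. Therefore $\sigma=\sigma_j(\alpha,\infty)$.

It follows that the top of the band tends to $\omega_j$, and that the bottom
never exceeds $\tom_{j-2}$. If $m<\tom_{j-2}$, the open sets
$\{\alpha:\sigma_j(\alpha,\mu)>m\}$ increase with $\mu$ and cover the torus.
By compactness one of them is the whole torus. So the bottom of the band
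tends to $\tom_{j-2}$.
\end{proof}

\section{The effect of the density}

The density $\rho$ was arbitrary throughout, so the results above include
the case of unequal densities in \cite{AKL}. The frequencies $\omega_j$ do
not depend on $\rho$. To see how the $\tom_j$ do, note that
\[
v\mapsto v-\frac{1}{|D|+\rho|G|}\int_Dv
\]
maps $H^1_0(D)^2$ bijectively onto the elements of $H^1_0(D)^2\oplus\CC^2$
that are orthogonal to the constants for $\la\cdot,\cdot\ra_Y$, and that it
preserves $\tE$. The min-max principle then gives
\[
\tom_j^2=\min_{\substack{X\subset H^1_0(D)^2\\ \dim X=j}}\ \max_{0\ne v\in X}\
\frac{\tE(v,v)}{(v,v)_D-(|D|+\rho|G|)^{-1}\bigl|\int_Dv\bigr|^2}.
\]
This is nonincreasing in $\rho$. So a lighter matrix can only widen the
limiting gaps of Theorem~\ref{gap}, as found in \cite{ES,AKL}.

\section{Conclusion}

The high-contrast expansion of a simple Bloch frequency comes from the
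rank-one pole \eqref{R} of the limit resolvent and from the scalar equation
$d=0$ of Lemma~\ref{rankone}. Applied to the rescaled weak formulation, that
lemma gives the power series \eqref{series}. Applied to the boundary integral
system, it gives the formula \eqref{AKLformula} of Ammari, Kang and Lee. The
gap criterion needs only the min-max principle and compactness.

\end{document}
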